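\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\J}{\mathcal J}
\newcommand{\HH}{\mathcal H}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Rot}{\mathsf R}
\newcommand{\ch}{\mathsf e}
\newcommand{\ee}{\mathbf e}
\newcommand{\q}{\mathfrak q}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\sint}{\int^{*}\!}
\renewcommand{\Re}{\operatorname{Re}}

\title{Slow convergence of gradient flows on knotted curves}
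\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
D\"ohrer and Freches proved that the Sobolev gradient flow of the tangent-point energy $\TP^{(2s+1,2)}$, $\frac32<s<2$, converges on the manifold of arc-length parametrized knots. They conjectured that the energy is Morse--Bott, so that their \L ojasiewicz--Simon inequality holds with exponent $\frac12$ and the convergence is exponential. We disprove this in every dimension $n\ge3$. For a dense set of $s$ there is a critical torus knot at which no exponent below $\frac34$ is admissible and which is the limit of a flow line that converges only algebraically. At round circles, on the other hand, the conjecture holds for all $s$.
\end{abstract}

\tableofcontents

\section{Introduction}

A knot energy blows up when a curve is about to cross itself, so its gradient flow should simplify a curve without changing the knot type. For smooth curves this idea goes back to O'Hara \cite{OH}. We work with the tangent-point energies. They were proposed by Gonzalez and Maddocks \cite{GM}, analysed by Strzelecki and von der Mosel \cite{SvdM}, and extended to a two-parameter family by Blatt and Reiter \cite{BR}. The self-repulsive members of this family with energy space $H^s(\T,\R^n)$, where $\T=\R/\Z$ and $s\in(\frac32,2)$, are
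\[
\TP(\gamma)=\TP^{(2s+1,2)}(\gamma)=\iint_{\T^2}\frac{|P^\perp_{\gamma'(x)}(\gamma(y)-\gamma(x))|^2}{|\gamma(y)-\gamma(x)|^{2s+1}}\,|\gamma'(x)||\gamma'(y)|\dd x\dd y .
\]
Here $P_v^\perp$ is the orthogonal projection onto $v^\perp$.

Convergence proofs for such flows usually rest on a gradient inequality, as in Blatt's work on O'Hara's energies \cite{Bl} and that of Okabe and Schrader on the bending energy \cite{OS}. For $\TP$, Freches, Schumacher, Steenebr\"ugge and von der Mosel \cite{FSSM} considered the manifolds
\[
\A^s=\{\gamma\in H^s(\T,\R^n):\gamma\text{ injective},\ |\gamma'|\equiv1\},\qquad \A^s_0=\{\gamma\in\A^s:\gamma(0)=0\}
\]
with the metric induced by $H^s$. They proved global existence and subconvergence for
\begin{equation}\label{flow}
\xi'(t)=-\nabla^{\A_0^s}\TP(\xi(t)).
\end{equation}
D\"ohrer and Freches \cite{DF} upgraded this to full convergence. They showed that for each critical point $\gamma$ there are $Z>0$ and $\theta\in[\frac12,1)$ such that
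\begin{equation}\label{LS}
\|\nabla\TP(\tilde\gamma)\|\ge Z\,|\TP(\tilde\gamma)-\TP(\gamma)|^\theta\qquad\text{for all }\tilde\gamma\text{ near }\gamma .
\end{equation}
Their rate of convergence is exponential if $\theta=\frac12$ and algebraic otherwise. The exponent $\frac12$ is admissible whenever the energy is \emph{Morse--Bott} at $\gamma$, that is, when the nearby critical points form a manifold whose tangent space is the kernel of the Hessian; see \cite{FM}. At the end of \cite[Section 4]{DF} they conjecture that this is always the case.

We show that the conjecture is false, and that it cannot be rescued by restricting $s$ to a smaller interval.

\begin{theorem}[Failure of the Morse--Bott property]\label{main1}
Let $n\ge3$ and let $I\subset(\frac32,2)$ be a nonempty open interval. For every sufficiently large integer $m$ there are infinitely many integers $J$, coprime to $m$, with the following property. For some $s\in I$ there is a smooth $(m,J)$-torus knot $\gamma\in\A^s_0$ in $\R^3\subset\R^n$ which is critical for $\TP|_{\A^s}$, and at which \eqref{LS} fails for every $\theta<\frac34$ and every $Z>0$, both on $\A^s$ and on $\A_0^s$. In particular, the energy is not Morse--Bott at $\gamma$.
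\end{theorem}

The degeneracy is visible in the flow.

\begin{theorem}[Slow convergence]\label{main2}
For each of the knots $\gamma$ constructed in Theorem~\ref{main1} there are a solution $\xi:[0,\infty)\to\A^s_0$ of \eqref{flow} and constants $c,C,\rho>0$ with
\[
c\,(1+t)^{-1}\le\|\xi(t)-\gamma\|_{H^s}\le C(1+t)^{-\rho}\qquad\text{for all }t\ge0 .
\]
\end{theorem}

So the algebraic alternative in \cite{DF} does occur. At the global minimizers, which are the round circles by a theorem of D\"ohrer and Dohmen \cite{DD}, the conjecture is true.

\begin{theorem}[Round circles]\label{main3}
Let $n\ge2$ and $s\in(\frac32,2)$. At every round circle $\gamma_\circ\in\A_0^s$ the energy is Morse--Bott and \eqref{LS} holds with $\theta=\frac12$. There is $\epsilon>0$ such that every solution of \eqref{flow} with $\TP(\xi(0))<\TP(\gamma_\circ)+\epsilon$ converges exponentially to a round circle.
\end{theorem}

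Critical torus knots were obtained by symmetric criticality for the M\"obius energy in \cite{KK} and for O'Hara's energies in \cite{GvdM}. A quartic degeneracy at the round circle, in the context of the M\"obius energy, is the subject of \cite{Is}. The link between degenerate critical points and slow convergence is due to Adams and Simon \cite{AS}; see \cite{CCR} for the Yamabe flow, and \cite{CH,Sh} for necessary and for sharp conditions. Our Lemma~\ref{slow} is an elementary statement of this kind, and we claim no novelty for it. The work lies in finding a degenerate knot.

The counterexample is a buckling instability. In a planar array of parallel lines, repulsion favours waves that push neighbouring lines out of the plane in opposite directions, while tension opposes them. The two effects balance at a wavelength that depends on $s$, and there the energy grows quartically (Section~\ref{sec:lines}). We roll the array up into a helix with $m$ strands (Section~\ref{sec:helix}) and bend the helix into a large ring (Section~\ref{sec:ring}). By adjusting $s$ we make the critical wave fit exactly onto the resulting knot. The three theorems are then proved in Section~\ref{sec:rates}.

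\subsection*{Preliminaries on the arc-length manifold}
We use the following results.
\begin{enumerate}
\item[(A)] $\A^s$ and $\A^s_0$ are smooth submanifolds of $H^s$. The restriction $\TP|_{\A^s_0}$ satisfies the Palais--Smale condition, and solutions of \eqref{flow} exist for all $t\ge0$ \cite[Theorems 1.3, 1.7, 3.1, 3.2]{FSSM}.
\item[(B)] $\TP$ is analytic on the open set of embeddings in $H^s$. At every critical point of $\TP|_{\A^s}$ the Hessian is Fredholm and \eqref{LS} holds for some $\theta\in[\frac12,1)$. Every solution of \eqref{flow} converges to a critical point \cite[Theorems 1.1, 1.3--1.5]{DF}.
\end{enumerate}
Since $\TP$ is translation invariant, its gradients on $\A^s$ and $\A_0^s$ have comparable norms. Hence the critical points, the Fredholm property and the admissible exponents in \eqref{LS} are the same on both manifolds.

\subsection*{Preliminaries on the quartic coefficient}
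We put $\alpha=2s-1\in(2,3)$ and $\beta=\frac\alpha2+1$. The integrand of $\TP$ is $f(\gamma(y)-\gamma(x),\gamma'(x),\gamma'(y))$, where
\[
f(d,\tau,\tilde\tau)=\frac{|d\wedge\tau|^2}{|d|^{2\beta}}\,\frac{|\tilde\tau|}{|\tau|}.
\]
If $\mathcal L$ denotes length, then $\J=\TP\cdot\mathcal L^{\alpha-2}$ is invariant under similarities and reparametrizations, and $\J=\TP$ on $\A^s$. We extend $f$ to nearby complex arguments by extending the inner product bilinearly. By Cauchy's estimates, uniform convergence on a complex ball implies convergence of all derivatives on a smaller ball. We use this throughout.

Let $F$ be a smooth function with a critical point $u$, and let $\varphi_1\in\ker D^2F(u)$ satisfy $D^3F(u)[\varphi_1,\varphi_1,\varphi_1]=0$. Suppose that $\varphi_2$ solves
\begin{equation}\label{corr}
D^2F(u)[\varphi_2,\cdot]=-\tfrac12D^3F(u)[\varphi_1,\varphi_1,\cdot].
\end{equation}
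Along $c(a)=u+a\varphi_1+a^2\varphi_2$, Taylor's formula gives
\begin{equation}\label{taylor}
DF(c(a))=O(a^3),\qquad F(c(a))=F(u)+\q a^4+O(a^5),
\end{equation}
with the \emph{quartic coefficient}
\begin{equation}\label{quartic}
\q=\tfrac1{24}D^4F(u)[\varphi_1,\varphi_1,\varphi_1,\varphi_1]+\tfrac14D^3F(u)[\varphi_1,\varphi_1,\varphi_2].
\end{equation}
Our aim is to realize this situation for $\J$ with $\q>0$.

\section{Parallel lines}\label{sec:lines}

Fix wave numbers $\nu,\eta\in\R$. Let $L$ be a $2\times2$ matrix near the identity, and let the \emph{profile} $U=(U_1,U_2)$ be a small $2\pi$-periodic trigonometric polynomial. Consider the curves in $\R\times\R^2$ given by
\[
P(k,w)=\big(U_1(\phi+\psi),\ L(k,w)+(U_2(\phi+\psi),0)\big),\qquad \psi=k\nu+\eta w,
\]
with index $k\in\Z$ and parameter $w\in\R$. We write $\av{\cdot}$ for the mean over the phase $\phi\in\R/2\pi\Z$ and define $\J_\flat(L,U)=e\,l^{\alpha-2}$, where
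\[
e=\Big\langle\sum_{k\in\Z}\int_\R f\big(P(k,w)-P(0,0),P_w(0,0),P_w(k,w)\big)\dd w\Big\rangle,\qquad l=\av{|P_w(0,0)|}.
\]
We abbreviate
\[
R=\sqrt{k^2+w^2},\qquad \chi=\frac{w^2}{R^2},\qquad S=\sin^2\frac\psi2,\qquad \sint=\sum_{k\ne0}\int_\R\dd w .
\]
With $c_1=\int_\R(1+w^2)^{-\beta}\dd w$, the undeformed array has the energy
\[
e_0=\sint k^2R^{-2\beta}=2\zeta(\alpha-1)c_1 .
\]
For $k\neq0$, integration by parts gives $\int\chi R^{-2r}\dd w=\frac1{2r}\int R^{-2r}\dd w$. In particular $\sint R^{-\alpha}=\frac\alpha{\alpha-1}e_0$. Finally, we set
\[
K=(\beta-2+\beta\chi)R^{-2\beta}>0,\qquad G(\nu,\eta)=\sint2SK,
\]
\[
T=\frac12\sint R^2K=\frac{\alpha^2-\alpha+2}{4(\alpha-1)}\,e_0,\qquad c_0=\frac12\int_\R\frac{|e^{iw}-1-iw|^2}{|w|^{\alpha+2}}\dd w .
\]
Note that $c_0\to\infty$ as $\alpha\to3$.

We begin with the second variation.

\begin{lemma}\label{symbol}
For $v\in\C^2$ we have $\J_\flat(\id,a\Re(ve^{i\,\cdot}))=e_0+a^2(\Lambda|v_1|^2+\Pi|v_2|^2)+O(a^3)$, where
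\begin{align*}
\Lambda(\nu,\eta)&=c_0|\eta|^{\alpha+1}+T\eta^2-G(\nu,\eta),\\
\Pi(\nu,\eta)&=c_0|\eta|^{\alpha+1}+\tfrac{\alpha-2}4e_0\eta^2+\sint S\,\big(\alpha(\alpha-1)+\eta^2w^2\big)R^{-2\beta}.
\end{align*}
In particular $\Pi>0$ unless $(\nu,\eta)\in2\pi\Z\times\{0\}$.
\end{lemma}

\begin{proof}
There is no mixed term, because $\J_\flat$ is even in $U_1$. Put
\[
D=\cos(\phi+\psi)-\cos\phi,\quad A=-\eta\sin\phi,\quad B=-\eta\sin(\phi+\psi),\quad Q=D-wA .
\]
Then $\av{D^2}=2S$, $\av{DA}=S_w$ and $\av{A^2}=\av{B^2}=\eta^2/2$. For both $U=(a\cos,0)$ and $U=(0,a\cos)$ we have
\begin{equation}\label{length}
l=1+\tfrac14\eta^2a^2-\tfrac3{64}\eta^4a^4+O(a^6).
\end{equation}
So the factor $l^{\alpha-2}$ contributes $\frac{\alpha-2}4e_0\eta^2$. In both cases the line $k=0$ contributes $\int\av{Q^2}|w|^{-2\beta}\dd w=c_0|\eta|^{\alpha+1}$.

For $U=(a\cos,0)$ the integrand is
\begin{equation}\label{out}
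f=\frac{k^2(1+a^2A^2)+a^2Q^2}{(R^2+a^2D^2)^\beta}\sqrt{\frac{1+a^2B^2}{1+a^2A^2}} .
\end{equation}
The mean of its $a^2$-coefficient is $(2S-2wS_w-2\beta(1-\chi)S)R^{-2\beta}+\frac12\eta^2R^{-\alpha}$. After an integration by parts this becomes $-2SK+\frac12\eta^2R^{-\alpha}$. Since $\frac12\sint R^{-\alpha}+\frac{\alpha-2}4e_0=T$, we obtain $\Lambda$.

For $U=(0,a\cos)$ the integrand is
\[
f=\frac{(k+aQ)^2}{(R^2+2akD+a^2D^2)^\beta}\sqrt{\frac{1+a^2B^2}{1+a^2A^2}} .
\]
The mean of its $a^2$-coefficient is
\[
\big[\av{Q^2}-4\beta(1-\chi)\av{QD}-2\beta(1-\chi)S+4\beta(\beta+1)(1-\chi)^2S\big]R^{-2\beta}.
\]
Integrating the terms containing $S_w$ by parts, we get
\begin{align*}
&2S\big[2\beta^2-5\beta+2+5\beta\chi-2\beta(\beta+1)\chi^2\big]R^{-2\beta}+\tfrac12\eta^2w^2R^{-2\beta}\\
&\qquad=\alpha(\alpha-1)SR^{-2\beta}-S\,\partial_w^2(w^2R^{-2\beta})+\tfrac12\eta^2w^2R^{-2\beta}.
\end{align*}
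Two further integrations by parts and $S_{ww}=\eta^2(\frac12-S)$ give $\Pi$.
\end{proof}

Next we describe the zeros of $\Lambda$. By a \emph{diagonal} we mean a line $\{\eta+\nu=t\}$ or $\{\eta-\nu=t\}$, and we call it \emph{regular} if $t\notin2\pi\Z$.

\begin{lemma}\label{zeros}
\begin{enumerate}
\item[(i)] If $\eta\ne0$, then $\Lambda>0$ whenever $\nu\in2\pi\Z$ or $(\nu,\eta)$ lies on a non-regular diagonal.
\item[(ii)] On a regular diagonal $\Lambda$ has exactly two zeros, one with $\eta>0$ and one with $\eta<0$. Both are simple and depend analytically on $(\alpha,t)$. For fixed $t$ their $\eta$-coordinates tend to $0$ as $\alpha\to3$.
\item[(iii)] The function $\Lambda(\pi,\cdot)$ has exactly one positive zero $\eta_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) we have $\psi\equiv\eta w$ or $\psi\equiv\eta(w\pm k)$ modulo $2\pi$. Since $2S\le\psi^2/2$ and $\sint(w\pm k)^2K=2T$, it follows that $G\le T\eta^2$.

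By the Cauchy--Schwarz inequality and $\sin^2\psi\le4S$,
\[
|(\partial_\eta\pm\partial_\nu)G|=\Big|\sint(w\pm k)\sin\psi\,K\Big|\le2\sqrt{TG}.
\]
At a zero of $\Lambda$ with $\eta>0$ we have $G=T\eta^2+c_0\eta^{\alpha+1}$, and therefore $2\sqrt{TG}<2T\eta+(\alpha+1)c_0\eta^\alpha$. Thus $(\partial_\eta\pm\partial_\nu)\Lambda>0$, and hence also $\partial_\eta\Lambda>0$, at every such zero. Moreover $\Lambda$ is even, $\Lambda(\nu,0)<0$ for $\nu\notin2\pi\Z$, and $G$ is bounded, uniformly as $\alpha\to3$. This proves (iii), and (ii) except for analyticity.

For analyticity, write $K=(2\beta-2)R^{-2\beta}-\beta k^2R^{-2\beta-2}$ and use
\[
\int_\R R^{-2r}\cos(\eta w)\dd w=\frac{\sqrt\pi}{\Gamma(r)}\int_0^\infty x^{r-3/2}e^{-k^2x-\eta^2/(4x)}\dd x .
\]
For $\Re\eta^2>0$ the right side is holomorphic in $(r,\eta)$ and decays exponentially in $|k|$, locally uniformly. So $\Lambda$ is analytic in $(\alpha,\nu,\eta)$ for $\eta\ne0$, and the implicit function theorem applies.
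\end{proof}

For $\nu=\pi$ neighbouring lines move in opposite directions. The symmetry of this wave removes the correction $\varphi_2$. Let $\mathsf S=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.

\begin{lemma}\label{mirror}
Let $(\nu,\eta)=(\pi,\eta_*)$ and $\varphi_1=(\cos,0)$. Then $D^3\J_\flat(\id,0)[\varphi_1,\varphi_1,\cdot]$ vanishes on all profiles and on the matrices $\id$ and $\mathsf S$.
\end{lemma}

\begin{proof}
For profiles $(U_1,0)$ this follows from evenness in $U_1$. Let $\mathsf M=\operatorname{diag}(-1,1)$. As $\nu=\pi$, we may replace $k$ by $-k$ and reflect, which gives $\J_\flat(\mathsf ML\mathsf M,(U_1,-U_2))=\J_\flat(L,U)$. Since $\mathsf{MSM}=-\mathsf S$, this settles the profiles $(0,U_2)$ and the matrix $\mathsf S$. Finally, scale invariance shows that $D^2\J_\flat(r\,\id,0)[\varphi_1,\varphi_1]=2r^{-2}\Lambda(\pi,\eta_*)=0$ for all $r$ near $1$.
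\end{proof}

The next lemma is the source of the quartic growth.

\begin{lemma}\label{positive}
For every $\alpha\in(2,3)$ we have $\eta_*<\frac\pi2$. For $(\nu,\eta)=(\pi,\eta_*)$, the coefficient $\q_*$ of $a^4$ in $\J_\flat(\id,(a\cos,0))$ is positive.
\end{lemma}

\begin{proof}
Write $\eta=\eta_*$ and $b=\alpha-1\in(1,2)$.

\emph{Step 1: the size of $\eta$.} We have $S=\sin^2(\eta w/2)$ for even $k$ and $S=1-\sin^2(\eta w/2)$ for odd $k$. Since $K=(\beta-2)R^{-2\beta}+\beta w^2R^{-2\beta-2}$ decreases in $|k|$, the sum $\sum_{k\ne0}(-1)^kK$ is negative. Also $\int K\dd w=\frac12bc_1|k|^{-\alpha-1}$. Hence
\[
G\le2\sum_{k\text{ odd}}\int K\dd w\le\tfrac74\zeta(3)\,bc_1\le gc_1,\qquad g:=2.11\,b .
\]
On the other hand, $T/c_1=\zeta(b)(\frac b2+\frac12+\frac1b)\ge\zeta(2)(\frac12+\sqrt2)>3.14$. Put $t=T\eta^2/c_1$ and $r=c_0\eta^{\alpha+1}/c_1$. Then $\Lambda=0$ yields
\begin{equation}\label{size}
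t+r\le g,\qquad \eta^2\le(g-r)/3.14<1.35 .
\end{equation}

\emph{Step 2: the expansion.} The $a^4$-coefficient of \eqref{out} is
\begin{align*}
f_4=R^{-2\beta}\Big[&-\frac{k^2}8(A^2-B^2)^2-\frac{\beta k^2}{2R^2}(A^2+B^2)D^2+\frac{\beta(\beta+1)k^2}{2R^4}D^4\\
&+\frac12Q^2(B^2-A^2)-\frac\beta{R^2}Q^2D^2\Big].
\end{align*}
With $\tilde\phi=\phi+\psi/2$ we have $D=-2\sin\frac\psi2\sin\tilde\phi$, $B^2-A^2=\eta^2\sin\psi\sin2\tilde\phi$ and $Q=Q_1\sin\tilde\phi+Q_2\cos\tilde\phi$, where
\[
Q_1=\eta w\cos\tfrac\psi2-2\sin\tfrac\psi2,\qquad Q_2=-\eta w\sin\tfrac\psi2 .
\]
It follows that
\begin{gather*}
\av{(A^2-B^2)^2}=2\eta^4S(1-S),\qquad \av{(A^2+B^2)D^2}=\eta^2S(3-2S),\qquad\av{D^4}=6S^2,\\
\av{Q^2(B^2-A^2)}=\tfrac12\eta^2Q_1Q_2\sin\psi=2\eta^2wSS_w-\eta^4w^2S(1-S),\\
\av{Q^2D^2}=\tfrac12S(3Q_1^2+Q_2^2)=6S^2-6wSS_w+\tfrac12\eta^2w^2S(3-2S).
\end{gather*}
For $k\ne0$ we integrate the terms containing $SS_w$ by parts. By \eqref{length} and $\Lambda=0$, the factor $l^{\alpha-2}$ contributes $-\frac1{64}(\alpha-2)(2\alpha+1)e_0\eta^4$. Thus $\q_*=I_1+I_2+I_3+I_4$ with
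\begin{align*}
I_1&=3\beta\sint S^2\big(\beta-2+(\beta+1)\chi\big)R^{-2\beta-2},\\
I_2&=\eta^2\sint\big(-\tfrac32\beta S+(\beta-\tfrac12+\beta\chi)S^2\big)R^{-2\beta},\\
I_3&=-\tfrac14\eta^4\sint S(1-S)(1+\chi)R^{-\alpha}-\tfrac1{64}(\alpha-2)(2\alpha+1)e_0\eta^4,\\
I_4&=\int_\R\av{f_4}\big|_{k=0}\dd w .
\end{align*}

\emph{Step 3: the estimates.} The integrand of $I_1$ is nonnegative. We keep only $k=\pm1$, where $S^2\ge1-\eta^2w^2/2$. For these $k$,
\[
\int R^{-2\beta-2}\dd w=\frac{(2\beta-1)c_1}{2\beta},\quad \int w^2R^{-2\beta-2}\dd w=\frac{c_1}{2\beta},\quad \int w^4R^{-2\beta-4}\dd w=\frac{3c_1}{4\beta(\beta+1)} .
\]
This gives
\[
I_1/c_1\ge\tfrac32b(b+2)-\tfrac34(b+2)\eta^2 .
\]
In $I_2$ we drop $\beta\chi S^2$ and minimize over $S$, which gives
\[
I_2/c_1\ge-\zeta(3)\frac{9(b+3)^2}{16(b+2)}\,\eta^2\ge-(2.95+0.69\,b)\eta^2 .
\]
In $I_3$ we use $S(1-S)\le\frac14$ and $(\alpha-2)(2\alpha+1)\le4(\alpha-1)$ to obtain
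\[
I_3\ge-\frac{e_0\eta^4}{16}\Big(\frac{\alpha+1}{\alpha-1}+\alpha-1\Big)=-\tfrac14T\eta^4 .
\]
For $k=0$ we have $\av{Q^2}=\frac12(Q_1^2+Q_2^2)$ and $S\le\eta^2w^2/4$. Hence $|\av{Q^2(B^2-A^2)}|\le\frac12\eta^2\av{Q^2}$ and $\av{Q^2D^2}\le\frac34\eta^2w^2\av{Q^2}$, so that
\[
I_4/c_1\ge-\tfrac14(1+3\beta)\eta^2r\ge-\tfrac{17}8\eta^2r .
\]
We add these bounds, use \eqref{size}, and put $h=4.45+1.97\,b$:
\begin{align*}
\frac{\q_*}{c_1}&\ge\frac32b(b+2)-\eta^2\Big(4.45+1.44\,b+\frac t4+\frac{17}8r\Big)\\
&\ge\frac32b(b+2)-\frac{(g-r)(h+\frac{15}8r)}{3.14}.
\end{align*}
Since $\frac{15}8g\le h$, the last fraction is at most $gh/3.14\le b(3+1.33\,b)$. Therefore $\q_*\ge0.17\,b^2c_1>0$.
\end{proof}

On the helix the natural wave numbers will be
\begin{equation}\label{coords}
\lambda=\eta-\nu,\qquad\kappa=\eta+\nu .
\end{equation}
Fix $\alpha_*\in(2,3)$, and put $\lambda_*=\eta_*-\pi$ and $\kappa_*=\eta_*+\pi$, with $\eta_*$ taken at $\alpha_*$. By Lemma~\ref{positive}, none of $\lambda_*,\kappa_*,2\kappa_*$ lies in $2\pi\Z$. For $\alpha\in(2,3)$ let $(\lambda_*,\kappa(\alpha))$ be the zero of $\Lambda$ with $\eta>0$ on the diagonal $\{\lambda=\lambda_*\}$. For $j\in\{1,2\}$ and $\alpha$ near $\alpha_*$ let $\lambda_j^\pm(\alpha)$ be the $\lambda$-coordinate of the zero with $\pm\eta>0$ on the diagonal $\{\kappa=j\kappa(\alpha)\}$. Thus $\lambda_1^+\equiv\lambda_*$. The following lemma will let us avoid resonances.

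\begin{lemma}\label{moving}
The analytic functions $\kappa,\lambda_1^-,\lambda_2^+,\lambda_2^-$ are not constant near $\alpha_*$.
\end{lemma}

\begin{proof}
The function $\kappa(\alpha)+\lambda_*$ is positive and tends to $0$ as $\alpha\to3$, so $\kappa$ is not constant.

Suppose that $\lambda_j^\pm\equiv\lambda'$ near $\alpha_*$. By Lemma~\ref{zeros} the diagonal $\{\lambda=\lambda'\}$ is regular. The $\kappa$-coordinate of its zero with $\pm\eta>0$ is analytic on $(2,3)$, so it equals $j\kappa(\alpha)$ for all $\alpha$. Letting $\alpha\to3$ gives $\lambda'=j\lambda_*$. At $\alpha_*$ this zero is therefore $(\nu,\eta)=(j\pi,j\eta_*)$. Hence the sign is $+$, and $j=1$ by Lemma~\ref{zeros}(i).
\end{proof}

\section{Helices}\label{sec:helix}

Let $m\ge3$ and $\omega=2\pi/m$. The group
\[
M=\{(y,z)\in\R/m\Z\times\R:\ z-y\in\Z\}
\]
consists of the $m$ lines $t\mapsto(j+t,t)$, $j\in\Z/m\Z$. We differentiate and integrate on $M$ with respect to $t$. Equivalently, we integrate over $|y|<m/2$ with $z=y+k$ and sum over $k\in\Z$. In this section $R=|y|+|z|$ in the latter representation. Note that $R<1$ forces $z=y$.

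Let $\Rot_\vartheta$ be the rotation by $\vartheta$ about the $\ee_3$-axis. For a slope $\sigma>0$ and $u:M\to\R^2$ we define
\[
X_u(y,z)=\tfrac\sigma\omega\Rot_{\omega y}\ee_1+z\ee_3+E(y)u(y,z),
\]
where
\[
E(y)v=\Rot_{\omega y}(v_1\ee_1+v_2\mathbf b),\qquad \mathbf b=\frac{(0,-1,\sigma)}{\sqrt{1+\sigma^2}} .
\]
Thus $X_0$ is a helix with $m$ strands, and $E$ is an orthonormal frame of its normal bundle. Translations of $M$ act by screw motions:
\begin{equation}\label{screw}
X_u(\,\cdot+(y,z))=\Rot_{\omega y}X_{u(\,\cdot+(y,z))}+z\ee_3 .
\end{equation}
For small $u$ defined on $M_N=M/\Z(0,N)$, $N\in\mathbb N$, we put $\J_m(u)=e\,l^{\alpha-2}$ with
\begin{align*}
e&=\frac1{mN}\int_{M_N}\int_Mf\big(X_u(\tilde{\mathbf p})-X_u(\mathbf p),X_u'(\mathbf p),X_u'(\tilde{\mathbf p})\big)\dd\tilde{\mathbf p}\dd\mathbf p,\\
l&=\frac1{mN}\int_{M_N}|X_u'|\dd\mathbf p .
\end{align*}

The characters of $M_N$ are $\ch_{\lambda,\kappa}=e^{i(\lambda y+\kappa z)}$ with $\lambda\in\omega\Z$ and $\kappa\in\frac{2\pi}N\Z$. They oscillate along the strands with frequency $\mu=\lambda+\kappa$. By \eqref{screw}, a derivative of $\J_m$ at $0$ vanishes on a tuple of characters unless their product is trivial.

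As in Section~\ref{sec:lines}, we also define $\J_m(\lambda,\kappa;\varsigma,U)$ for all real $\lambda,\kappa$. To do so, we fix $\mathbf p=0$, insert
\[
u(y,z)=(\varsigma/\omega,0)+U(\phi+\lambda y+\kappa z),\qquad|y|<m/2,
\]
and average $e$ and $l$ over $\phi$ instead of $\mathbf p$. The constant $\varsigma$ changes the slope of the helix to $\sigma+\varsigma$. If $\ch_{\lambda,\kappa}$ is a character with $\mu\ne0$, the result is $\J_m(u)$. The Hermitian $2\times2$ matrix $H_m(\lambda,\kappa)$ is defined by
\[
\J_m(\lambda,\kappa;0,a\Re(ve^{i\,\cdot}))=\J_m(0)+a^2\,\bar v\cdot H_mv+O(a^3).
\]
For every nontrivial character $\ch=\ch_{\lambda,\kappa}$ we then have $D^2\J_m(0)[v\ch,\overline{v\ch}]=4\,\bar v\cdot H_mv$.

We first choose the slope. It is important that this can be done for all $\alpha$ up to $3$ with $m$ fixed.

\begin{lemma}\label{slope}
Let $\alpha_1\in(2,3)$. For all large $m$ and all $\alpha\in[\alpha_1,3)$, the function $\sigma\mapsto\J_m(0)$ has exactly one critical point $\sigma_m(\alpha)$ in $(0,2]$. It is analytic in $\alpha$, and $\sigma_m\to1$ in $C^1_{\rm loc}$ as $m\to\infty$. For fixed $m$, the quotient $\sigma_m^{\alpha+1}/(3-\alpha)$ stays between two positive constants as $\alpha\to3$.
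\end{lemma}

\begin{proof}
For $u=0$ we have $l=\sqrt{1+\sigma^2}$. With $\varrho=\frac2\omega|\sin\frac{\omega y}2|$, the integrand is
\[
f=\sigma^2\,\frac{(1+\sigma^2)\omega^{-2}(1-\cos\omega y)^2+(z-\omega^{-1}\sin\omega y)^2}{(z^2+\sigma^2\varrho^2)^\beta}.
\]
It is holomorphic in the sector $\{|\arg\sigma|<\frac\pi6,\ |\sigma|<4\}$, where
\[
|f|\le C|\sigma|^2(z^2+\varrho^2)(z^2+|\sigma|^2\varrho^2)^{-\beta}.
\]

On the strands $y=z+j$ with $j\ne0$, $-m/2<j\le m/2$, we substitute $z=|\sigma|w$. Then $w^2+\varrho^2\ge c(w^2+j^2)$, so that
\[
|f|\dd z\le C|\sigma|^{1-\alpha}(w^2+j^2)^{-\alpha_1/2}\dd w .
\]
Hence $\sigma^{\alpha-1}\sum_{j\ne0}\int f\dd z$ is uniformly bounded in the sector. By dominated convergence it tends, as $m\to\infty$, to
\[
\sum_{j\ne0}\int_\R\frac{j^2\dd w}{(w^2+(j+\sigma w)^2)^\beta}=e_0(1+\sigma^2)^{\alpha/2},
\]
uniformly for $\sigma\in(0,4)$ and $\alpha\in[\alpha_1,3)$. Cauchy's estimates and interpolation in the variable $\log\sigma$ show that the derivatives $(\sigma\partial_\sigma)^i$ also converge uniformly on $(0,2]$.

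On the strand $y=z$ we substitute $t=\omega z$ and expand at $t=0$. This gives, uniformly in the sector,
\[
\int f\dd z=\omega^{\alpha-1}\sigma^2\Big(\frac{(1+\sigma^2)^{-\alpha/2}}{2(3-\alpha)}+O(1)\Big).
\]
In terms of $x=\sigma^2/(1+\sigma^2)\in(0,\frac45]$ we have shown that
\begin{equation}\label{model}
\J_m(0)=(1+\epsilon_m)\mathsf P(x)+B_mx,\qquad \mathsf P=e_0\big(x(1-x)\big)^{\frac{1-\alpha}2},\qquad B_m=\frac{\omega^{\alpha-1}}{2(3-\alpha)} .
\end{equation}
Here $(x\partial_x)^i\epsilon_m\to0$ for $i\le2$, uniformly in $x$ and $\alpha\in[\alpha_1,3)$. Since $x^2\mathsf P''\ge\frac12\mathsf P$ and $|x\mathsf P'|\le C\mathsf P$, the second $x$-derivative of \eqref{model} is positive for large $m$. Furthermore,
\[
x\,\partial_x\J_m(0)=\Big(\frac{\alpha-1}2\,\frac{2x-1}{1-x}+o(1)\Big)\mathsf P+B_mx,
\]
where $o(1)$ refers to $m\to\infty$. This is negative for small $x$ and positive at $x=\frac45$. So there is exactly one critical point. It is nondegenerate and hence analytic in $\alpha$.

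As $m\to\infty$, the function $\J_m(0)$ is locally uniformly bounded for complex $(\alpha,\sigma)$ and tends to $e_0(\sigma+1/\sigma)^{\alpha-1}$. This gives $\sigma_m\to1$ in $C^1_{\rm loc}$. If $m$ is fixed and $\alpha\to3$, then $B_m\to\infty$. The last display then forces $x\to0$, with $B_mx/\mathsf P$ between two positive constants. This is the final claim.
\end{proof}

From now on $\sigma=\sigma_m(\alpha)$. The next two lemmas describe $H_m$ at high and at bounded frequencies.

\begin{lemma}\label{elliptic}
For $\alpha$ in a compact subset of $(2,3)$ and all large $m$ we have $H_m(\lambda,\kappa)\ge c|\mu|^{\alpha+1}-C$, with constants $c,C>0$ independent of $m,\alpha,\lambda,\kappa$.
\end{lemma}

\begin{proof}
Let $|v|=1$ and $|\mu|\ge1$. The length factor and the region $R\ge1$ contribute $O(\mu^2)$. In the remaining region $z=y$, $|y|<\frac12$, we write $f=|W|^2g$ with
\[
W=(d-y\tau)\wedge\tau,\qquad g=|d|^{-2\beta}|\tilde\tau|/|\tau|\asymp|y|^{-2\beta}.
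\]
Put $\mathsf r=|\mu y|\min\{1,|\mu y|\}\ge|\mu|y^2$. For the variation $e^{i\mu y}E(y)v$ we have
\begin{gather*}
W=O(y^2),\qquad\delta W=(e^{i\mu y}-1-i\mu y)E(0)v\wedge\tau+O(|\mu|y^2),\\
\delta^2W=O(|\mu|\mathsf r),\qquad\delta g=O(|\mu|g),\qquad\delta^2g=O(\mu^2g).
\end{gather*}
Since $E(0)v\perp\tau$, the Hermitian second variation of $f$ is
\[
2|e^{i\mu y}-1-i\mu y|^2|\tau|^2g+O(|\mu|y^2\mathsf rg).
\]
The integral of the first term is at least $c|\mu|^{\alpha+1}$, and that of the second is $O(|\mu|^\alpha)$.
\end{proof}

\begin{lemma}\label{flat}
Let $(\nu,\eta)$ be given by \eqref{coords}, and put $L_\varsigma=\id+\frac\varsigma2(\id-\mathsf S)$. As $m\to\infty$ the following hold.
\begin{enumerate}
\item[(i)] $\J_m(\lambda,\kappa;\varsigma,U)\to2^{\alpha-1}\J_\flat(L_\varsigma,\sqrt2\,U)$, locally uniformly in $(\alpha,\lambda,\kappa)$ and uniformly for small complex $\varsigma$ and small complex profiles $U$ of degree at most two.
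\item[(ii)] $H_m\to2^\alpha\operatorname{diag}(\Lambda,\Pi)$ in $C^1_{\rm loc}$ as a function of $(\alpha,\lambda,\kappa)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The chord of $X_0$ from $(0,0)$ to $(y,z)$ has length comparable to $R$, and $(\varsigma,U)$ changes it by at most a small multiple of $R$. For $R<1$ we have $d\wedge\tau=O(R^2)$. Hence $|f|\le C\min\{R^{2-\alpha},R^{-\alpha}\}$ uniformly in $m$, which is integrable.

Up to a translation, $X_u$ converges locally smoothly to $(0,(1+\varsigma)y,z)+U_1\ee_1+U_2\mathbf b$. Put $k=z-y$ and $w=y+z$, so that $\lambda y+\kappa z=k\nu+\eta w$. After scaling by $\sqrt2$, and in the orthonormal frame $\ee_1$, $\mathbf b$, $(0,1,1)/\sqrt2$, the limit is the array $P$ with data $(L_\varsigma,\sqrt2\,U)$. Since $\dd w=2\dd z$, both $e$ and $l$ acquire a factor $2$. Now (i) follows by dominated convergence.

(ii) Since $\sigma_m\to1$ in $C^1_{\rm loc}$, we may treat $\sigma$ as an independent variable. The bound in (i) persists for slightly complex $\alpha$ and $\sigma$, which handles the derivatives in these variables. For $R<1$ it also persists for slightly complex $\lambda$ and $\kappa$.

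For $R\ge1$ consider the variation $h=\ch Ev$, where $\ch=e^{i(\lambda y+\kappa z)}$, so that $h'=\ch(i\mu E+E')v$. The Hermitian second variation of $f$ has the form $K_0+\ch K_1+\overline{\ch K_1}$, where $K_0$ and $K_1$ depend on $(\lambda,\kappa)$ only as polynomials in $\mu$. The term $K_1$ collects the second derivatives in which one variation is taken at $(0,0)$ and the other at $(y,z)$.

Clearly $K_0=O(R^{-\alpha})$. Each derivative of $f$ with respect to $d$ gains a factor $R^{-1}$. The only term of $K_1$ without such a derivative is a mixed derivative in $\tau$ and $\tilde\tau$. As $f$ depends on $\tilde\tau$ only through $|\tilde\tau|$, it contains the factor $X_0'\cdot h'=O(\omega)$. Hence
\[
K_1=O(R^{-\alpha-1}+\omega R^{-\alpha}).
\]
Differentiating $\ch$ in $\lambda$ or $\kappa$ costs a factor $R$. The first part is then still dominated by $R^{-\alpha}$. The second contributes at most $C\omega\int_{R\ge1}R^{1-\alpha}=O(m^{2-\alpha})$, which tends to $0$.
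\end{proof}

Deformations $u=u(y)$ of the cross-section require a separate argument, because their long waves are invisible in the limit of Lemma~\ref{flat}. To exclude translations, let $V_0$ be the space of all $u=u(y)$ with
\begin{equation}\label{gauge}
\int u_2=\int u_1\cos\omega y=\int u_1\sin\omega y=0 .
\end{equation}
By Lemma~\ref{slope} and \eqref{screw}, $D\J_m(0)$ vanishes on $V_0$. The form $D^2\J_m(0)|_{V_0}$ splits into Fourier blocks of size one or two.

\begin{lemma}\label{section}
Let $I'\subset(2,3)$ be a compact interval and let $m$ be large. For all but finitely many $\alpha\in I'$, every Fourier block of $D^2\J_m(0)|_{V_0}$ is nondegenerate.
\end{lemma}

\begin{proof}
By Lemma~\ref{elliptic} only finitely many blocks can degenerate on $I'$. Choose $\alpha_1<\min I'$ in Lemma~\ref{slope}. The determinant of each block is analytic on $(\alpha_1,3)$, so it suffices to show that it does not vanish identically. We keep $m$ fixed and let $\alpha\to3$ along a sequence for which
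\[
\frac{\sigma^{\alpha+1}}{2(3-\alpha)}\to b_*\in(0,\infty).
\]

Let $u=\sigma\hat u$, where $\hat u$ ranges over a small complex ball in a finite-dimensional space of trigonometric polynomials in $\omega y$. Then
\[
X_u=\big(\sigma g(y)+o(\sigma),\ z+O(\sigma^2)\big),\qquad g=\Rot_{\omega y}(\omega^{-1}+\hat u_1,-\hat u_2),
\]
and the same holds for all derivatives. Write $\Delta_jg=g(\cdot+j)-g$.

On the $j$-th other strand we substitute $z=\sigma w$. By dominated convergence,
\[
\sigma^{\alpha-1}\int f\dd z\to\int_\R\frac{|\Delta_jg|^2\dd w}{(|\Delta_jg|^2+w^2)^{5/2}}=\frac43|\Delta_jg|^{-2}.
\]
On the strand of the base point we have $f=\frac14\sigma^2(|g''|^2+o(1))|z|^{2-\alpha}+O(\sigma^2|z|^{3-\alpha})$ for $|z|\le1$, and $f=O(\sigma^2|z|^{-\alpha})$ otherwise. With $\av{\cdot}$ now denoting the mean over $y$, it follows that
\[
\sigma^{\alpha-1}\J_m(\sigma\hat u)\to b_*\av{|g''|^2}+\frac43\sum_{j=1}^{m-1}\av{|\Delta_jg|^{-2}}
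\]
uniformly. So the first and second derivatives converge as well.

For real $\hat u$ we identify $\R^2$ with $\C$ and write $g=g_0+h$, where $g_0=\omega^{-1}e^{i\omega y}$ and $h=\sum_kh_ke^{ik\omega y}$. The number $d_j=|\Delta_jg_0|$ is independent of $y$. The quadratic part of the limit is
\[
\sum_k\mathsf m_k|h_k|^2+\frac{16}3\sum_j\frac{\av{(\Delta_jg_0\cdot\Delta_jh)^2}}{d_j^6},\qquad \mathsf m_k=b_*(k\omega)^4-\frac{16}3\sum_j\frac{\sin^2(k\omega j/2)}{d_j^4}.
\]
Criticality with respect to the slope means $\mathsf m_{\pm1}=0$. As in \cite{ACFGH}, we use $\sin^2kx\le k^2\sin^2x$ and find $\mathsf m_k\ge b_*\omega^4(k^4-k^2)$. Thus the form is nonnegative.

If it vanishes at $h$, then $h_k=0$ for $|k|\ge2$. The condition $\Delta_1g_0\cdot\Delta_1h\equiv0$ then gives $h_{-1}=0$ and $\Re h_1=0$. So $\hat u_1-i\hat u_2=h_0e^{-i\omega y}+h_1$, and \eqref{gauge} forces $\hat u=0$. Each block is therefore positive definite far enough along the sequence.
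\end{proof}

We now transfer the quartic coefficient to the helix. Let $(\alpha,\lambda,\kappa)$ be near $(\alpha_*,\lambda_*,\kappa_*)$ and let $m$ be large. Then $(H_m)_{22}>0$, and we put
\[
\varphi_1=\Re(ve^{i\,\cdot}),\qquad v=\big(1,-(H_m)_{21}/(H_m)_{22}\big).
\]
Apply \eqref{corr} to $F=\J_m(\lambda,\kappa;\cdot,\cdot)$ at $0$, on the space spanned by $\varsigma$ and the profiles $\Re(\tilde ve^{2i\,\cdot})$. At $(\alpha_*,\lambda_*,\kappa_*)$ the limiting Hessian on this space is positive definite. Indeed, $\Lambda(2\pi,2\eta_*)>0$, $\Pi(2\pi,2\eta_*)>0$, and $(\sigma+1/\sigma)^{\alpha-1}$ has positive second derivative at $\sigma=1$. So $\varphi_2$ is well defined, and \eqref{quartic} defines a number $\q_m(\alpha,\lambda,\kappa)$.

Let $(m,\alpha,\lambda,\kappa)\to(\infty,\alpha_*,\lambda_*,\kappa_*)$. Lemmas~\ref{flat} and~\ref{mirror} give $v\to(1,0)$ and $\varphi_2\to0$, so that $\q_m\to2^{\alpha_*+1}\q_*$. By Lemma~\ref{positive} there is a neighbourhood $\mathcal N$ of $(\alpha_*,\lambda_*,\kappa_*)$ such that
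\begin{equation}\label{qpos}
(H_m)_{22}\ge c>0\quad\text{and}\quad\q_m\ge c>0\quad\text{on }\mathcal N\text{ for all large }m .
\end{equation}

\begin{proposition}\label{select}
Let $\tilde I\subset(2,3)$ be an open interval containing $\alpha_*$. For every large $m$ there are $\alpha_0\in\tilde I$, a prime $N>m$, $\lambda_0\in\omega\Z$ and $\kappa_0\in\frac{2\pi}N\Z\setminus2\pi\Z$ such that $(\alpha_0,\lambda_0,\kappa_0)\in\mathcal N$ and the following hold.
\begin{enumerate}
\item[(i)] At $\alpha_0$, all Fourier blocks of $D^2\J_m(0)|_{V_0}$ are nondegenerate.
\item[(ii)] At $\alpha_0$, the matrices $H_m(\lambda,2\kappa_0)$ for $\lambda\in\omega\Z$ and $H_m(\lambda,\kappa_0)$ for $\lambda\in\omega\Z\setminus\{\lambda_0\}$ are invertible.
\item[(iii)] The function $\alpha\mapsto\det H_m(\lambda_0,\kappa_0)$ has a simple zero at $\alpha_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
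By Lemma~\ref{moving} there is a compact interval $I'\subset\tilde I$ near $\alpha_*$ on which the derivatives of $\kappa,\lambda_1^-,\lambda_2^\pm$ do not vanish and $(\alpha,\lambda_*,\kappa(\alpha))$ lies in the interior of $\mathcal N$. Let $\lambda_0\in\omega\Z$ be a point closest to $\lambda_*$.

Lemmas~\ref{zeros} and~\ref{flat} and the implicit function theorem give functions $\kappa_m\to\kappa$ in $C^1(I')$ such that $\kappa_m(\alpha)$ is a simple zero of $\det H_m(\lambda_0,\cdot)$. For $j=1,2$ consider $\lambda\mapsto\det H_m(\lambda,j\kappa_m(\alpha))$. By Lemma~\ref{elliptic} its zeros lie in a bounded set independent of $m$. Since $\Pi>0$ on these diagonals, Lemmas~\ref{zeros} and~\ref{flat} show that there are exactly two zeros $\lambda_{j,m}^\pm(\alpha)$, and that $\lambda^\pm_{j,m}\to\lambda_j^\pm$ in $C^1(I')$.

We have $\lambda_{1,m}^+\equiv\lambda_0$. For large $m$ the other three functions are strictly monotone, so they meet $\omega\Z$ for only finitely many $\alpha\in I'$. We discard these values and those excluded in Lemma~\ref{section}. Since $\kappa_m'\ne0$, the function $\kappa_m$ maps the rest of $I'$ onto a set with nonempty interior. This interior contains a number $\kappa_0=\kappa_m(\alpha_0)\in\frac{2\pi}N\Z\setminus2\pi\Z$ for some prime $N>m$. Now (i) and (ii) hold. Property (iii) follows by differentiating $\det H_m(\lambda_0,\kappa_m(\alpha))=0$ in $\alpha$.
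\end{proof}

\section{Degenerate torus knots}\label{sec:ring}

Fix $m\ge4$ and $\alpha_0,N,\lambda_0,\kappa_0$ as in Proposition~\ref{select}, so that $N\ge5$. Let $I_0\subset\tilde I$ be a small compact interval centred at $\alpha_0$. The space $\HH=H^s(M_N,\C^2)$ depends on $\alpha=2s-1\in I_0$. We give it the norm $\|u\|_s^2=\sum(1+\mu^2)^s|\hat u_{\lambda,\kappa}|^2$. The constants in the Sobolev embeddings and product estimates below are uniform on $I_0$.

Let $J$ be a multiple of $N$ that is coprime to $m$. Put $\varepsilon=2\pi/J$ and
\[
\Psi_J(x)=\big((\varepsilon^{-1}+x_1)\cos\varepsilon x_3-\varepsilon^{-1},\ x_2,\ (\varepsilon^{-1}+x_1)\sin\varepsilon x_3\big).
\]
This map bends the axis of the helix into a circle of length $J$, and it conjugates axial translations to rotations. The group $M_J$ is a single circle of length $mJ$. For large $J$, the curve $\Psi_J\circ X_0:M_J\to\R^3$ is a standard $(m,J)$-torus knot. For $u$ defined on $M_J$ we set
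\[
F_J^\vartheta(u)=(mJ)^{1-\alpha}\,\J(\Psi_J\circ\Rot_\vartheta\circ X_u),\qquad F_J=F_J^0,\qquad F_\infty=\J_m .
\]
The angle $\vartheta$ is needed only for regularity.

\begin{lemma}\label{bend}
There is $r>0$ such that for large $J$ and all $\alpha\in I_0$, the function $F_J^\vartheta(u)$ extends holomorphically to $\{u\in\HH:\|u\|_s<r\}\times\{|\operatorname{Im}\vartheta|<r\}$. The extensions are uniformly bounded. They converge to $F_\infty(u)$ as $J\to\infty$, uniformly in $u$, $\vartheta$ and $\alpha$.
\end{lemma}

\begin{proof}
Let $\Gamma=\Psi_J\circ\Rot_\vartheta\circ X_u$. By periodicity, $F_J^\vartheta=e\,l^{\alpha-2}$, where $e$ and $l$ are defined as for $\J_m$, with $\Gamma$ in place of $X_u$ and with $\tilde{\mathbf p}=\mathbf p+(y,z)$ restricted to $|z|<J/2$. We take $\mathbf p$ in a fixed fundamental domain of $M_N$.

For $u=0$ and real $\vartheta$, the chord $d$ has length comparable to $R$, uniformly in $J$. The complex perturbations change $d$ by at most $Cr\min\{1,R\}$ and the tangents by at most $Cr$. So for small $r$ the integrand is holomorphic, and it is $O(R^{-\alpha})$ for $R\ge1$. The region $R>R_0$ therefore contributes $O(R_0^{1-\alpha})$, uniformly in $J$.

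Next, $\Psi_J\to\id$ locally uniformly on $\C^3$, and $H^s$ of an interval is a Banach algebra. Hence $\Gamma-\Rot_\vartheta X_u\to0$ in $H^s$ on bounded parts of $M$, uniformly in $u,\vartheta,\alpha$. This settles the length and the region $1\le R\le R_0$.

For $R<1$ we write
\[
f=\Big|\frac{d-y\tau}{|y|^\beta}\wedge\tau\Big|^2\cdot\Big(\frac{|y|}{|d|}\Big)^{2\beta}\frac{|\tilde\tau|}{|\tau|}.
\]
Since $d-y\tau=y\int_0^1(\Gamma'(\cdot+ty)-\Gamma')\dd t$, Jensen's inequality shows that $\Gamma\mapsto(d-y\tau)|y|^{-\beta}$ is a bounded linear map from $H^s$ to $L^2$; compare \cite[Section 2]{DF}. The other factors are holomorphic and Lipschitz functions of $\Gamma\in C^1$ with values in $L^\infty$. So this part of the integral is holomorphic and uniformly Lipschitz in $\Gamma\in H^s$, and it converges too. Finally, $F_\infty$ is unaffected by $\Rot_\vartheta$.
\end{proof}

Of the symmetries \eqref{screw}, $F_J^\vartheta$ retains the shift by $(0,1)$. Let $\HH_\kappa\subset\HH$ be its eigenspace for the eigenvalue $e^{i\kappa}$. It is spanned by the functions $v\ch_{\lambda,\kappa}$ with $v\in\C^2$ and $\lambda\in\omega\Z$. At $u\in\HH_0$ we therefore have
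\begin{equation}\label{rule}
D^jF_J^\vartheta(u)[h_1,\dots,h_j]=0\qquad\text{if }h_i\in\HH_{\kappa_i}\text{ and }\kappa_1+\dots+\kappa_j\notin2\pi\Z .
\end{equation}
We regard $V_0$ as a subspace of $\HH_0$ and put $V_2=V_0\oplus\HH_{2\kappa_0}\oplus\HH_{-2\kappa_0}$. Let $V_1\subset\HH_{\kappa_0}$ be the orthogonal complement of $\Phi_0=(1,0)\ch_{\lambda_0,\kappa_0}$. For $J\le\infty$ we look for a real $u\in V_0$, for $\Phi\in\Phi_0+V_1$, and for a real $\varphi_2\in V_2$ such that, with $\varphi_1=\Re\Phi$,
\begin{equation}\label{system}
\begin{aligned}
DF_J(u)&=0&&\text{on }V_0,\\
D^2F_J(u)[\Phi,\cdot]&=0&&\text{on }\overline{V_1},\\
D^2F_J(u)[\varphi_2,\cdot]+\tfrac12D^3F_J(u)[\varphi_1,\varphi_1,\cdot]&=0&&\text{on }V_2 .
\end{aligned}
\end{equation}
The bar denotes complex conjugation. Given a solution, we put $\Sigma_J(\alpha)=D^2F_J(u)[\Phi,\overline\Phi]\in\R$ and define $\q^J(\alpha)$ by \eqref{quartic}.

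\begin{lemma}\label{solve}
If $I_0$ is small and $J$ is large, then for every $\alpha\in I_0$ the system \eqref{system} has a unique solution with $u$ in a fixed small ball. The functions $u,\Phi,\varphi_2$ are smooth, and $\Sigma_J$ is continuous on $I_0$. As $J\to\infty$, uniformly on $I_0$,
\[
\|u\|_s\to0,\qquad\Sigma_J\to\frac{4\det H_m}{(H_m)_{22}}(\lambda_0,\kappa_0),\qquad\q^J\to\q_m(\,\cdot\,,\lambda_0,\kappa_0).
\]
\end{lemma}

\begin{proof}
\emph{Existence and convergence.} By Proposition~\ref{select}, \eqref{qpos} and Lemma~\ref{elliptic}, the form $D^2F_\infty(0)$ is invertible on $V_0\times V_0$, on $V_1\times\overline{V_1}$ and on $V_2\times V_2$. If $I_0$ is small, the inverses are bounded in the $H^s$-norms uniformly in $\alpha$.

For $J=\infty$ the solution is $u=0$ together with the waves $\varphi_1,\varphi_2$ used to define $\q_m$. This gives the stated values of $\Sigma_\infty$ and $\q^\infty$. By Lemma~\ref{bend} and the contraction principle, the first equation of \eqref{system} has a unique solution in a ball whose radius is independent of $J$ and $\alpha$, and this solution tends to $0$. The other two equations are linear, and their coefficients converge uniformly in norm.

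\emph{Smoothness.} We use Angenent's parameter trick \cite{An}. With $F_J^\vartheta$ in place of $F_J$ and $\vartheta\in\R$, the same argument gives solutions $u^\vartheta,\Phi^\vartheta$. They are smooth in $\vartheta$, and their $\vartheta$-derivatives are bounded in $H^s$ uniformly in $\alpha$.

Let $\mathsf T_th=h(\cdot+(t,t))$. This isometry preserves $V_0$, $V_1$ and $V_2$, and \eqref{screw} gives $F_J^{\omega t}(\mathsf T_th)=F_J(h)$. By uniqueness,
\[
\mathsf T_tu=u^{\omega t},\qquad\mathsf T_t\Phi=e^{i(\lambda_0+\kappa_0)t}\Phi^{\omega t}.
\]
Differentiating in $t$ shows that $u,\Phi\in H^{s+j}$ for all $j$, with bounds uniform in $\alpha$. Likewise, $\mathsf T_t\varphi_2$ solves a uniquely solvable linear equation whose data are smooth in $t$. So $\varphi_2$ is smooth as well.

\emph{Continuity.} Fix $J$ and let $\alpha_i\to\alpha$. By the uniform bounds, every subsequence of the corresponding pairs $(u_i,\Phi_i)$ has a further subsequence that converges in $C^2$. By dominated convergence, $F_J$ and its derivatives in $C^2$-directions are jointly continuous in $\alpha$ and $u\in C^2$. Hence the limit solves the first two equations of \eqref{system} at $\alpha$, first for smooth test functions and then for all by density. By uniqueness it equals $(u,\Phi)$, and so $\Sigma_J(\alpha_i)\to\Sigma_J(\alpha)$.
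\end{proof}

We can now construct the degenerate knot.

\begin{proposition}\label{path}
For every large multiple $J$ of $N$ that is coprime to $m$ there is $\alpha=2s-1\in I_0$ with the following property. There is a smooth family of smooth $(m,J)$-torus knots $\gamma_a\in\A^s_0$ in $\R^3$, defined for small $|a|$, and there is $\q>0$, such that
\begin{equation}\label{goal}
\|D\J(\gamma_a)\|_{(H^s)^*}=O(a^3),\qquad\TP(\gamma_a)=\TP(\gamma_0)+\q a^4+O(a^5).
\end{equation}
\end{proposition}

\begin{proof}
By Proposition~\ref{select}(iii), $\Sigma_\infty$ has opposite signs at the endpoints of a small interval $I_0$. For large $J$, Lemma~\ref{solve} and \eqref{qpos} therefore give $\alpha\in I_0$ with $\Sigma_J(\alpha)=0$ and $\q^J(\alpha)>0$. We fix such $J$ and $\alpha$ and put $c(a)=u+a\varphi_1+a^2\varphi_2$.

Let $V$ be the space of all real functions in $H^s(M_J,\R^2)$ that satisfy \eqref{gauge}, with the integrals taken over $M_J$. By \eqref{rule}, \eqref{system} and $\Sigma_J(\alpha)=0$, the identities
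\[
DF_J(u)=0,\qquad D^2F_J(u)[\varphi_1,\cdot]=0
\]
and \eqref{corr} hold on $V\cap\HH$. Moreover, $D^3F_J(u)[\varphi_1,\varphi_1,\varphi_1]=0$, because $\kappa_0,3\kappa_0\notin2\pi\Z$. So \eqref{taylor} holds for $F_J|_{V\cap\HH}$. Since $c(a)$ is invariant under the shift by $(0,N)$, we may average a test function over these shifts without changing the first variation. Hence
\begin{equation}\label{onV}
|DF_J(c(a))[h]|\le C|a|^3\|h\|_{H^s}\qquad\text{for all }h\in V .
\end{equation}

It remains to account for arbitrary variations of $\Gamma_a=\Psi_J\circ X$, where $X=X_{c(a)}=(X^1,X^2,X^3)$. Such a variation has the form $D\Psi_J(X)Y$. As $X'$ is uniformly close to $X_0'$, we can write $Y=gX'+E\,\mathcal PY$ with a scalar function $g$. Here $\mathcal P$ is a smooth matrix function that is uniformly close to $E^{\mathsf T}$. The part $gX'$ is tangential, so it is annihilated by $D\J(\Gamma_a)$. The same is true of
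\[
Y_1=(1+\varepsilon X^1,\varepsilon X^2,0),\qquad Y_2=\ee_2,\qquad Y_3=\ee_3,
\]
which $D\Psi_J$ maps to an infinitesimal dilation, translation and rotation. For large $J$ and small $a$, the functions $\mathcal PY_i$ are uniformly close to the functions $E^{\mathsf T}\ee_i$, which are
\[
\Big(\cos\omega y,\frac{\sin\omega y}{\sqrt{1+\sigma^2}}\Big),\qquad\Big(\sin\omega y,\frac{-\cos\omega y}{\sqrt{1+\sigma^2}}\Big),\qquad\Big(0,\frac\sigma{\sqrt{1+\sigma^2}}\Big).
\]
By \eqref{gauge} they span a complement of $V$. Thus $\mathcal PY=h+\sum_it_i\mathcal PY_i$ with $h\in V$ and $\|h\|_{H^s}\le C\|Y\|_{H^s}$. Now \eqref{onV} gives $\|D\J(\Gamma_a)\|_{(H^s)^*}=O(a^3)$.

The curves $\Gamma_a$ are smooth and isotopic to $\Psi_J\circ X_0$. We scale them to unit length, parametrize them by arc length, and translate them into $\A_0^s$. These operations depend smoothly on $a$ and preserve $\J$. They change the norm of $D\J$ by at most a bounded factor. This proves \eqref{goal}.
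\end{proof}

\section{\L ojasiewicz--Simon exponents and rates of convergence}\label{sec:rates}

\begin{proof}[Proof of Theorem~\ref{main1}]
Let $\tilde I=\{2s-1:s\in I\}$ and choose $\alpha_*\in\tilde I$. For every large $m$, Propositions~\ref{select} and~\ref{path} provide infinitely many $J$, each with some $s\in I$ and a family $\gamma_a$ satisfying \eqref{goal}. By reflection symmetry, $D\J(\gamma_a)$ vanishes on variations orthogonal to $\R^3$. So \eqref{goal} also holds in $\R^n$.

Since $\J=\TP$ on $\A^s$, the gradient of $\TP$ at $\gamma_a$ is $O(a^3)$ on both manifolds. In particular $\gamma=\gamma_0$ is critical. Inserting $\tilde\gamma=\gamma_a$ in \eqref{LS} gives $|a|^3\ge c|a|^{4\theta}$ for small $a$, and therefore $\theta\ge\frac34$.
\end{proof}

For the slow flow line we use the centre manifold theorem \cite[Chapter 2]{HI} in the following form. Let $Y$ be a smooth vector field near $0$ in a Hilbert space, with $Y(0)=0$, such that $\mathsf A=DY(0)$ is self-adjoint and Fredholm. Then there is a $C^2$-map $g$ from a neighbourhood of $0$ in $\ker\mathsf A$ to $(\ker\mathsf A)^\perp$, with $g(0)=0$ and $Dg(0)=0$, such that $Y$ is tangent to the graph of $g$.

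\begin{lemma}\label{slow}
Let $\gamma\in\A^s_0$ be critical and put $F=\TP-\TP(\gamma)$. Suppose there are $x_i\to\gamma$ with $F(x_i)>0$ and $\|\nabla F(x_i)\|^2=o(F(x_i))$. Then the conclusion of Theorem~\ref{main2} holds for $\gamma$.
\end{lemma}

\begin{proof}
We work in a chart that maps $\gamma$ to $0\in T_\gamma\A^s_0$ and has the identity as its differential there. By (B), the centre manifold theorem applies to $Y=-\nabla F$. Write $x=x_c+x_h$ and $Y=Y_c+Y_h$ according to the splitting $\ker\mathsf A\oplus(\ker\mathsf A)^\perp$, and put $\hat x=x_c+g(x_c)$.

The map $x\mapsto Y_h(x)-Dg(x_c)Y_c(x)$ vanishes on the graph, and its derivative in $x_h$ is invertible at $0$. Hence $|x-\hat x|\le C|Y(x)|$, and so $|F(x)-F(\hat x)|\le C|Y(x)|^2$. Replacing $x_i$ by $\hat x_i$, we obtain points $x_i\to0$ on the graph with $F(x_i)>0$.

Let $B$ be the compact part of the graph over a small closed ball. We may assume that \eqref{LS} holds on $B$ with some $\theta\in(\frac12,1)$. Along flow lines in $B$ with $F>0$ we then have
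\begin{equation}\label{ode}
\frac{\mathrm d}{\mathrm dt}F\le-Z^2F^{2\theta},\qquad-\frac{\mathrm d}{\mathrm dt}F^{1-\theta}\ge c|Y| .
\end{equation}
By the first inequality, the backward orbit of $x_i$ reaches the boundary of $B$. So there are flow lines $\xi_i:[0,T_i]\to B$ with $\xi_i(0)\in\partial B$ and $\xi_i(T_i)=x_i$. After passing to a subsequence, $\xi_i(0)$ converges to a point of $\partial B$. Let $\xi$ be the flow line starting there.

Since $0$ is an equilibrium, $T_i\to\infty$, and $\xi$ stays in $B\setminus\{0\}$ with $F\ge0$ for all times. The second inequality in \eqref{ode} gives $|\xi_i(t)-x_i|\le CF(\xi_i(t))^{1-\theta}$. Letting $i\to\infty$ and using the first inequality, we find
\[
|\xi(t)|\le CF(\xi(t))^{1-\theta}\le C(1+t)^{-\frac{1-\theta}{2\theta-1}} .
\]
On the graph we have $Y(x)=\mathsf Ag(x_c)+O(|x|^2)=O(|x|^2)$. Thus $\frac{\mathrm d}{\mathrm dt}|\xi|^{-1}\le C$, which is the lower bound.
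\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
By \eqref{goal} we have $F(\gamma_a)\ge ca^4$ and $\|\nabla F(\gamma_a)\|^2=O(a^6)$. So Lemma~\ref{slow} applies.
\end{proof}

For circles we keep track of the deficit in the lower bound of D\"ohrer and Dohmen. Their Fenchel theorem for Gauss maps \cite[Theorem 1.4]{DD} states that for an embedded closed curve $\gamma$ and $w\in(0,1)$, the loop $\mathsf G_w=d/|d|$, where $d(x)=\gamma(x+w)-\gamma(x)$, has length at least $2\pi$.

\begin{proof}[Proof of Theorem~\ref{main3}]
Let $\gamma\in\A^s$. Since $\mathsf G_w'=P_d^\perp(\gamma'(\cdot+w)-\gamma')/|d|$, we have
\[
|\mathsf G_w'|^2\le2|d|^{-4}\big(|P^\perp_{\gamma'(x)}d|^2+|P^\perp_{\gamma'(x+w)}d|^2\big).
\]
Put $\varrho(w)=\int_\T|d|^2\dd x=4\sum_k|\hat\gamma_k|^2\sin^2\pi kw$. The Fenchel theorem and the inequalities of Cauchy--Schwarz and Jensen give
\[
\TP(\gamma)\ge\frac14\int_0^1\!\!\int_\T|d|^{2-\alpha}|\mathsf G_w'|^2\dd x\dd w\ge\pi^2\int_0^1\varrho^{1-\alpha/2}\dd w .
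\]
Equality holds for a round circle, for which $\varrho=\varrho_\circ=\pi^{-2}\sin^2\pi w$. As $|\gamma'|\equiv1$, we also have $\varrho_\circ=4\sum_kk^2|\hat\gamma_k|^2\sin^2\pi w$. The convexity of $\varrho\mapsto\varrho^{1-\alpha/2}$ now yields
\begin{equation}\label{deficit}
\TP(\gamma)-\TP(\gamma_\circ)\ge\sum_{|k|\ge2}C_k|\hat\gamma_k|^2,
\end{equation}
where
\[
C_k=2\pi^2(\alpha-2)\int_0^1\frac{k^2\sin^2\pi w-\sin^2\pi kw}{\varrho_\circ^{\alpha/2}}\dd w>0 .
\]

Hence an element $h$ of the kernel of the Hessian at $\gamma_\circ$ has no Fourier modes with $|k|\ge2$. Since $h(0)=\gamma_\circ(0)=0$, it has the form $h=L\gamma_\circ$, where $L$ is a linear map on the plane of the circle. The constraint $\gamma_\circ'\cdot h'=0$ shows that $L$ extends to a skew-symmetric matrix. So the kernel is the tangent space of the compact manifold $\mathcal C=O(n)\gamma_\circ$ of round circles in $\A_0^s$.

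By (B) the Hessian is invertible on the normal space of $\mathcal C$. Near $\mathcal C$, the function $F=\TP-\TP(\gamma_\circ)$ therefore satisfies
\[
\|\nabla F\|\ge c\operatorname{dist}(\cdot,\mathcal C),\qquad |F|\le C\operatorname{dist}(\cdot,\mathcal C)^2 .
\]
This proves the Morse--Bott property and \eqref{LS} with $\theta=\frac12$. By \eqref{ode}, a flow line that converges to a point of $\mathcal C$ does so exponentially.

Finally, suppose there are non-round critical points whose energies tend to $\TP(\gamma_\circ)$. By (A) they subconverge to a minimizer, which lies in $\mathcal C$ by \eqref{deficit}. This contradicts the lower bound for $\|\nabla F\|$. So $\mathcal C$ contains all critical points below some level $\TP(\gamma_\circ)+\epsilon$, and the last claim follows from (B).
\end{proof}

Several questions remain open. Our proof gives a dense set of parameters for which the Morse--Bott property fails, but it does not decide whether the property holds for generic $s$. It does not cover the plane, and it does not produce degenerate local minimizers. Finally, we have not excluded additional Jacobi fields on our knots, so $\frac34$ is only a lower bound for their optimal exponent.

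\end{document}
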